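\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\abbr}[1]{\textsc{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Random walk on growing domains: a short proof]
{Random walk on growing domains:\\ a short proof of the recurrence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

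\begin{abstract}
We deduce from one elementary energy inequality that simple random walk on
growing subgraphs of $\Z^d$, $d\ge3$, lying between balls of radii $f(t)$ and
$cf(t)$, is a.s.\ recurrent if $\int f(t)^{-d}dt$ diverges and a.s.\ transient
otherwise. This contains the main theorem of Dembo, Huang and Sidoravicius and
confirms their universality conjecture.
\end{abstract}

\maketitle

\section{Introduction.}

Recurrence of a random walk is much harder to decide when its environment
changes in time, since the walk is then no longer reversible (see
\cite{ABGK,DHMP}). For non-random, non-decreasing conductances, Li and Park
\cite{LiP} recently proved that the walk is recurrent if the limiting network
is recurrent, and transient if the initial network is transient. Finite graphs
that grow to a transient one fall under neither case, and for them the answer
depends on the speed of growth.

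Let $\bG_t$, $t=0,1,\ldots$, be non-random simple graphs on one countable
vertex set, with finite edge sets $E_0\subseteq E_1\subseteq\cdots$ and degrees
$\deg_t(\cdot)$. The simple random walk (\abbr{srw}) $\{Y_t\}$ on $\{\bG_t\}$
steps from $Y_t$ to a uniformly chosen neighbor in $\bG_t$. A walk started at
an isolated vertex just waits for an edge to appear, so we start the clock then
and assume that $\deg_0(Y_0)\ge1$. It follows that $\deg_t(Y_t)\ge1$ for all
$t$. Writing $\bB_r$ for the subgraph of $\Z^d$ induced by $\{x:\|x\|_2<r\}$,
we work in the following setting of Dembo, Huang and Sidoravicius \cite{DHS}.

\begin{assumption}\label{ass}
The subgraphs $\bD_t$ of $\Z^d$, $d\ge3$, are non-decreasing in $t$ and satisfy
$\bB_{f(t)}\subseteq\bD_t\subseteq\bB_{cf(t)}$, where $c<\infty$ and
$f:[0,\infty)\to(0,\infty)$ is non-decreasing and unbounded.
\end{assumption}

The speed of growth is measured by
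\begin{equation}\label{eq:J}
J_f:=\int_0^\infty f(t)^{-d}\,dt,\qquad\text{for which}\qquad
J_f\le\sum_{t=0}^\infty f(t)^{-d}\le J_f+f(0)^{-d}.
\end{equation}
A shift of time affects neither Assumption \ref{ass} nor the finiteness of
$J_f$. In particular, it does not matter that in \cite{DHS} the step from $Y_t$
is taken in $\bD_{t+1}$.

\begin{thm}\label{main}
Under Assumption \ref{ass}, let $\{Y_t\}$ be the \abbr{srw} on $\{\bD_t\}$
started at $0$.
\newline
(a). If $J_f<\infty$, then a.s.\ each $y\in\Z^d$ is visited finitely often.
\newline
(b). If $J_f=\infty$, then a.s.\ each $y\in\Z^d$ is visited infinitely often.
\end{thm}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.4]{DHS}, the main result of that
paper. Part (a) is the same there. Part (b) is proved there when
$\bD_t=f(t)\bK\cap\Z^d$ for a bounded, star-shaped uniform domain
$\bK\subset\R^d$ and a step function $f$ whose values $a_l$ satisfy
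$(a_l-a_{l-1})\uparrow\infty$ and $\sum_l a_l^{2-d}\log(1+a_l)<\infty$. That
these restrictions can be dropped is \cite[Conjecture 1.2]{DHS}, of which we
know no earlier proof. The argument in \cite{DHS} splits the path into
excursions at each scale and controls their durations through an invariance
principle for reflected Brownian motion \cite{BC,CCK}. The Brownian analog
\cite[Theorem 1.15]{DHS} is a separate result, which we neither use nor reprove.
\end{remark}

Part (b) has nothing to do with the shape of the domains. It follows from a
bound that involves only the number of edges.

\begin{thm}\label{general}
Let $\{Y_t\}$ be the \abbr{srw} on any $\{\bG_t\}$ as above, started at $o$,
and let $\tau_o:=\inf\{t\ge1:Y_t=o\}$. Then
\begin{equation}\label{eq:kac}
\sum_{t=0}^\infty\frac{\P(\tau_o>t)^2}{|E_t|}\le\frac{2}{\deg_0(o)}\,.
\end{equation}
If $\sum_t|E_t|^{-1}=\infty$, the walk a.s.\ returns to $o$ infinitely often.
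\end{thm}

On a fixed connected graph, \eqref{eq:kac} with the square removed is an
equality, namely Kac's formula for the mean return time. A subgraph of $\Z^d$
with $M$ sites has at most $dM$ edges. Conditioning on the domains, we thus
obtain for internal diffusion limited aggregation (\abbr{idla}) the converse of
\cite[Corollary 1.6]{DHS} that was predicted there.

\begin{cor}
The \abbr{srw} on an independently growing \abbr{idla} cluster, having
$M_t\ge1$ sites at time $t$, is a.s.\ recurrent on the event
$\{\sum_t M_t^{-1}=\infty\}$.
\end{cor}

\begin{remark}
Further special cases were treated after \cite{DHS}. For lazy walks, Huang
\cite{Hu} gives isoperimetric criteria for transience, and shows that the mean
number of returns is infinite for certain domains that are nearly balls or are
frozen between well separated scales. Kumamoto, Kijima and Shirai \cite{KKS}
study the mean number of returns on growing boxes by coupling. Moumeni
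\cite{Mo} proves a.s.\ recurrence of lazy walks on boxes that stay fixed long
enough for the walk to mix, using Nash and Poincar\'e inequalities and a second
moment bound.
\end{remark}

\begin{remark}
In method, the closest work is \cite{LiP}. The accumulated current $I_n$ of
Section \ref{sec2}, the expansion of its energy and the bound
$\|I_n\|^2\le2\Lambda_n$ are those of \cite[Lemma 2.3]{LiP}. Li and Park also
stop the walk upon its return to prove recurrence, and pair $I_n$ with a flow
of finite energy on $\bG_0$ to prove transience. We add two observations.
First, the terms discarded in their expansion control the left side of
\eqref{eq:kac}. Second, their fixed flow can be replaced by one that grows with
the domain. We build this flow from P\'olya's urn, as Levin and Peres
\cite{LeP} did for the fixed lattice, but with one extra color.
\end{remark}

Section \ref{sec2} contains the energy inequality and the proof of Theorem
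\ref{general}. Section \ref{sec3} proves Theorem \ref{main} at the origin, and
Section \ref{sec4} passes to all other sites. Beyond the Cauchy--Schwarz
inequality, the only results we quote are the Borel--Cantelli lemmas.

\section{Proof of Theorem \ref{general}}\label{sec2}

A \emph{flow} is a finitely supported function $\theta$ on ordered pairs of
vertices, with $\theta(x,y)=-\theta(y,x)$. Summing over unordered pairs, we set
\[
\langle\theta,\eta\rangle:=\sum_{\{x,y\}}\theta(x,y)\eta(x,y),
\qquad \|\theta\|^2:=\langle\theta,\theta\rangle .
\]
We use the same notation when $\eta$ is a gradient
$\nabla u(x,y):=u(x)-u(y)$. The flow of a pair $(X,X')$ of random vertices,
each taking finitely many values, is
\[
\theta(x,y):=\P(X=x,X'=y)-\P(X=y,X'=x).
\]
Directly from this definition, for any function $u$,
\begin{equation}\label{eq:pair}
\langle\theta,\nabla u\rangle=\E[u(X)]-\E[u(X')].
\end{equation}

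Fix a stopping time $\tau\le\infty$ of the walk started at $o$, and let
\[
u_t(x):=\frac{\P(Y_t=x,\ \tau>t)}{\deg_t(x)}\,,\qquad
\Lambda_n:=\sum_{t<n}u_t(o),
\]
with $0/0:=0$. Denote by $j_t$ the flow of
$(Y_{t\wedge\tau},Y_{(t+1)\wedge\tau})$ and put $I_n:=\sum_{t<n}j_t$. For
$\{x,y\}\in E_t$, the stopped walk moves from $x$ to $y$ at step $t$ with
probability $u_t(x)$. Hence
\begin{equation}\label{eq:ohm}
j_t=\nabla u_t\ \text{ on }E_t,\qquad j_t=0\ \text{ off }E_t.
\end{equation}

\begin{lem}\label{energy}
For any stopping time $\tau$ and all $n\ge0$,
\begin{equation}\label{eq:energy}
\|I_n\|^2+\sum_{t<n}\frac{\P(\tau>t)^2}{|E_t|}\le2\Lambda_n .
\end{equation}
\end{lem}

\begin{proof}
Since edges are never removed, $I_t$ vanishes off $E_t$. So, by
\eqref{eq:ohm} and by \eqref{eq:pair} summed over the first $t$ steps,
\[
\langle I_t,j_t\rangle=\langle I_t,\nabla u_t\rangle
=u_t(o)-\E[u_t(Y_{t\wedge\tau})]
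\le u_t(o)-\sum_x\deg_t(x)\,u_t(x)^2,
\]
where in the last step we restricted the expectation to $\{\tau>t\}$. The last
sum equals $\sum_{\{x,y\}\in E_t}[u_t(x)^2+u_t(y)^2]$. As
$2(a^2+b^2)-(a-b)^2=(a+b)^2$, we get
\begin{equation}\label{eq:step}
\|I_{t+1}\|^2-\|I_t\|^2=2\langle I_t,j_t\rangle+\|j_t\|^2
\le2u_t(o)-\sum_{\{x,y\}\in E_t}\big(u_t(x)+u_t(y)\big)^2 .
\end{equation}
Now $\sum_{\{x,y\}\in E_t}(u_t(x)+u_t(y))=\sum_x\deg_t(x)u_t(x)=\P(\tau>t)$, so
by Cauchy--Schwarz the sum in \eqref{eq:step} is at least
$\P(\tau>t)^2/|E_t|$. Summing over $t<n$, with $I_0=0$, gives
\eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\tau=\tau_o$. Then $u_t(o)=0$ for $t\ge1$, so $\Lambda_n=1/\deg_0(o)$ for
all $n\ge1$, and \eqref{eq:energy} yields \eqref{eq:kac}. If
$\sum_t|E_t|^{-1}=\infty$, then \eqref{eq:kac} forces $\P(\tau_o=\infty)=0$.
This applies equally to the graphs $\{\bG_{s+t}\}_{t\ge0}$, for each $s\ge0$.
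By the Markov property, $s$ therefore has probability zero of being the time of
the last visit to $o$. Thus a.s.\ there is no last visit.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

For transience we compare $u_t(0)$ with the average of $u_t$ over a simplex
\[
\bS_r:=\{x\in\Z^d:\ x_1,\ldots,x_d\ge0,\ \|x\|_1\le r\},\qquad
|\bS_r|=\binom{r+d}{d}\ge\frac{(r+1)^d}{d!}\,.
\]
Write $A_ru:=|\bS_r|^{-1}\sum_{x\in\bS_r}u(x)$, so that $A_0u=u(0)$.

\begin{lem}\label{urn}
For each integer $r\ge0$ there is a flow $\eta_r$, supported on the lattice
edges with both ends in $\bS_{r+1}$, such that $\|\eta_r\|^2\le|\bS_r|^{-1}$
and
\[
\langle\eta_r,\nabla u\rangle=A_ru-A_{r+1}u
\qquad\text{for all }u:\Z^d\to\R .
\]
\end{lem}

\begin{proof}
Let $X$ be uniform on $\bS_r$. Given $X=x$, let $X'=x+e_i$ with probability
$(x_i+1)/(r+d+1)$ for $i=1,\ldots,d$, and $X'=x$ with the remaining probability
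$(r+1-\|x\|_1)/(r+d+1)$. (This is one draw from P\'olya's urn with $d+1$
colors.) For every $y\in\bS_{r+1}$,
\[
\P(X'=y)=\frac{y_1+\cdots+y_d+(r+1-\|y\|_1)}{(r+d+1)\,|\bS_r|}
=\frac{r+1}{(r+d+1)\,|\bS_r|}\,,
\]
so $X'$ is uniform on $\bS_{r+1}$. Let $\eta_r$ be the flow of $(X,X')$. It has
the stated support, and the stated identity is \eqref{eq:pair}. The numbers
$\eta_r(x,x+e_i)=\P(X=x,X'=x+e_i)$ lie in $[0,|\bS_r|^{-1}]$ and sum to at most
one, so their squares sum to at most $|\bS_r|^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{target} it suffices to consider $y=0$. We apply Section
\ref{sec2} with $o=0$ and $E_t$ the edge set of $\bD_t$.

\smallskip\noindent
(a). Take $\tau=\infty$. Lemma \ref{energy} gives
$\|I_s\|^2\le2\Lambda_s\le2\Lambda_n$ for $s\le n$, hence
\begin{equation}\label{eq:block}
\|I_n-I_s\|\le\sqrt{8\Lambda_n}\,,\qquad 0\le s\le n.
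\end{equation}
Let $r_t:=\lceil f(t)\rceil-1$, so that $\bS_{r_t}\subseteq\bB_{f(t)}$. For
$0\le r<r_t$ the flow $\eta_r$ is then supported on $E_t$, where
$\nabla u_t=j_t$. Telescoping the identity of Lemma \ref{urn} and using
$\sum_xu_t(x)\le1$, we find
\[
u_t(0)=A_{r_t}u_t+\sum_{r<r_t}\langle\eta_r,j_t\rangle
\le\frac{d!}{f(t)^d}+\sum_{r<r_t}\langle\eta_r,j_t\rangle .
\]
Sum this over $t<n$. Since $r_t$ is non-decreasing, for each fixed $r$ the
times $t<n$ with $r_t>r$ form a (possibly empty) interval $[s,n)$. Together
they contribute $\langle\eta_r,I_n-I_s\rangle$, which by \eqref{eq:block} and
Cauchy--Schwarz is at most $|\bS_r|^{-1/2}\sqrt{8\Lambda_n}$. Consequently,
\begin{equation}\label{eq:quad}
\Lambda_n\le d!\sum_{t=0}^\infty f(t)^{-d}
+\sqrt{8\Lambda_n}\,\sum_{r=0}^\infty|\bS_r|^{-1/2}.
\end{equation}
The first series converges since $J_f<\infty$, and the second since $d\ge3$.
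Each $\Lambda_n$ is finite, so \eqref{eq:quad} gives $\sup_n\Lambda_n<\infty$.
As $\P(Y_t=0)\le2d\,u_t(0)$, the expected number of visits to $0$ is finite,
and a.s.\ there are only finitely many.

\smallskip\noindent
(b). From $\bD_t\subseteq\bB_{cf(t)}$ we have
$|E_t|\le d\,(2cf(t)+1)^d\le d\,(2c+1/f(0))^df(t)^d$. By \eqref{eq:J},
$J_f=\infty$ thus implies $\sum_t|E_t|^{-1}=\infty$, and Theorem \ref{general}
applies.
\end{proof}

\section{On the choice of target state}\label{sec4}

The following standard fact is also in \cite[Section 4]{DHS}. We derive it from
L\'evy's conditional Borel--Cantelli lemma \cite[Theorem 5.3.2]{Du}: if events
$\Gamma_t$ are adapted to a filtration $\{\cF_t\}$, then, up to a null set,
infinitely many of them occur exactly when
$\sum_t\P(\Gamma_{t+1}\,|\,\cF_t)=\infty$.

\begin{ppn}\label{target}
Under Assumption \ref{ass}, the events $\{Y_t=y\text{ infinitely often}\}$,
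$y\in\Z^d$, coincide up to a null set.
\end{ppn}

\begin{proof}
Let $y,z$ be neighbors in $\Z^d$. Since $f$ is unbounded, $\{y,z\}$ is an edge
of $\bD_t$ for all large $t$, and then
\[
\P(Y_{t+1}=z\,|\,Y_0,\ldots,Y_t)\ge\frac1{2d}\,\bI_{\{Y_t=y\}}.
\]
So a.s., if $y$ is visited infinitely often, then so is $z$. The claim follows
because $\Z^d$ is connected and countable.
\end{proof}

\end{document}
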